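\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{tr-deg}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\bun}{{\rm Bun}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sB}{{\mathfrak B}}
\newcommand{\sG}{{\mathfrak G}}
\newcommand{\sU}{{\mathfrak U}}

\begin{document}

\title[Essential Dimension of Parabolic Bundles: a Short Proof]{A Short Proof of
the Bounds on the Essential Dimension of Stacks of Parabolic Vector Bundles}
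\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the upper and lower bounds of Biswas, Dhillon and Lemire
for the essential dimension of the stack of parabolic vector bundles on a curve.
The upper bound comes from one exact sequence and uses no notion of stability.
The lower bound comes from a congruence for a Hilbert polynomial, which takes the
place of Karpenko's incompressibility theorem. The proof works in every
characteristic and needs only one rational point on the curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $a$ be an object of a stack over $k$, given over an
extension field $K$. A \emph{field of definition} of $a$ is an intermediate field
$k\subseteq K_0\subseteq K$ such that $a$ is isomorphic to the base change of an
object over $K_0$. The least value of $\trdeg_k K_0$ is the \emph{essential
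dimension} $\ed(a)$. The supremum of $\ed(a)$ over all $K$ and $a$ is the essential
dimension of the stack. The invariant goes back to Buhler and Reichstein
\cite{BR97}. Its functorial form is due to Merkurjev, see \cite{BF03}, and its study
for stacks to Brosnan, Reichstein and Vistoli \cite{BRV11}.

Throughout, $X$ is a smooth projective geometrically connected curve over $k$ of
genus $g\ge 2$, with a point $x\in X(k)$. The stack of vector bundles on $X$ of rank
$r\ge1$ and degree $d$ is written $\bun^{r,d}_X$, and the stack of such bundles with
parabolic structure of type $\bD$ is written $\bun^{r,d}_{X,\bD}$. We let $f(\bD)$ be
the sum of the dimensions of the flag varieties at the parabolic points, and
$l(\bD)$ the greatest common divisor of $r$, $d$ and all the multiplicities (see
\S\ref{s:stacks}).

Dhillon and Lemire \cite{DL09} found the first upper bound for $\ed(\bun^{r,d}_X)$.
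Biswas, Dhillon and Lemire \cite{BDL12} lowered it to $r^2g$, proved a lower bound,
and extended both to parabolic bundles. They assume that $k$ has characteristic zero
and that $X$ has three rational points. Their upper bound begins with the genericity
theorem of \cite{BRV11} on the stable locus. It then passes to polystable, semistable
and arbitrary bundles by means of auxiliary flags, the socle and Harder--Narasimhan
filtrations, and orbifold Riemann--Roch. Their lower bound uses the Brauer group
computation of \cite{BD11} and Karpenko's theorem on the incompressibility of
Severi--Brauer varieties \cite{Kar00,Mer03}.

The closest later work is that of Biswas, Dhillon and Hoffmann \cite{BDH18},
extended to parabolic bundles by Dhillon and Valluri \cite{DV20}. It gives
$$
\ed(\bun^{r,d}_{X,\bD})\,\le\, r^2(g-1)+1+f(\bD)+
\sum_{p\mid l(\bD)}\bigl(p^{v_p(l(\bD))}-1\bigr)\, .
$$
This is sharper than the upper bound of \cite{BDL12}, and we do not reprove it. Its
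proof describes all residual gerbes through modules over finite-dimensional algebras
and counts moduli of sheaves with a nilpotent endomorphism. The corresponding lower
bounds still depend on Karpenko's theorem.

The purpose of this note is to prove the main theorems of \cite{BDL12} directly. For
the upper bound we twist a bundle by $\cO(x)$ until it first acquires a section, and
divide by the line subbundle which that section generates. Filtering by line bundles
is classical \cite{At57}, and adjoining the coordinates of an extension class is the
device of \cite{DL09,BDL12}. The point here is that the choice of twist, together
with Serre duality, bounds the space of extensions for every bundle at once.

The lower bound has two steps. The first is that $l(\bD)$ divides the period of the
generic gerbe. This is a form of Ramanan's theorem on Poincar\'e bundles
\cite{Ram73}; see Hoffmann \cite{Hof07}, whose language of weights we use, and
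\cite{BD11}. We include the short argument and claim no novelty for it. The second
step, Theorem \ref{t:gerbe}, is the consequence of Karpenko's theorem obtained by
replacing the index with the period. We prove it by taking a finite difference of a
Hilbert polynomial. Euler characteristics were applied to incompressibility by
Zainoulline \cite{Zai10} and Haution \cite{Hau13}, and the d\'evissage in Lemma
\ref{l:chi} is that of Esnault, Levine and Wittenberg \cite{ELW15} and Koll\'ar
\cite{Kol13}. No theorem about essential or canonical dimension is quoted in the
proofs.

The results are as follows.

\begin{theorem}\label{t:one}
If a prime power $p^l$, $l\ge0$, divides both $r$ and $d$, then
$$
(r^2-1)(g-1)+p^l-1+g\,\le\,\ed(\bun^{r,d}_X)\,\le\, r^2g-\binom r2\,\le\, r^2g\, .
$$
\end{theorem}

This is the case $\bD=\emptyset$ of the next theorem, in which $F_{g,\bD}$ is the
function of \cite{BDL12} recalled in \S\ref{s:stacks}.

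\begin{theorem}\label{t:two}
If a prime power $p^l$, $l\ge 0$, divides $l(\bD)$, then
\begin{align*}
(r^2-1)(g-1)+p^l-1+g+f(\bD)\,&\le\,\ed(\bun^{r,d}_{X,\bD})\\
&\le\, r^2g-\binom r2+f(\bD)\,\le\,F_{g,\bD}(r)+f(\bD)\, .
\end{align*}
The lower bound also holds for every nonempty open substack.
\end{theorem}

Theorem \ref{t:two} is the combination of Corollary \ref{c:upper} and Theorem
\ref{t:lower}. In the arXiv version of \cite[Theorem 1.2]{BDL12}, the subscript $\bD$
on the stack and the summand $f(\bD)$ on the right are missing. Both appear in
\cite[Theorem 12.1]{BDL12}, from which that statement is deduced, and Remark
\ref{r:misprint} shows that the summand is necessary.

\section{Essential Dimension of Gerbes}\label{s:gerbes}

In this section $F$ is any field and $p$ is a prime. A variety is an integral scheme
of finite type over $F$, and Euler characteristics on it are computed with $\dim_F$.

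\begin{lemma}\label{l:chi}
Let $P$ be a projective variety with $\chi(\cO_P)=1$. There is a closed subvariety
$Z\subseteq P$ such that $p\nmid\chi(\cO_\Gamma)$ for every birational morphism
$\pi:\Gamma\to Z$ of projective varieties.
\end{lemma}

\begin{proof}
Take $Z$ of least dimension among the closed subvarieties with $p\nmid\chi(\cO_Z)$.
By d\'evissage, the class of a coherent sheaf in the Grothendieck group is an integer
combination of structure sheaves of closed subvarieties of its support. So $p$
divides the Euler characteristic of every coherent sheaf supported on a proper closed
subset of $Z$. This applies to $\pi_*\cO_\Gamma/\cO_Z$ and to $R^i\pi_*\cO_\Gamma$
for $i>0$. Hence
$$
\chi(\cO_\Gamma)\,=\,\sum_i(-1)^i\chi(R^i\pi_*\cO_\Gamma)\,\equiv\,\chi(\cO_Z)
\,\not\equiv\,0 \pmod p\, ,
$$
as required.
\end{proof}

Let $\sG$ be a $\gm$-gerbe over $F$. A vector bundle on $\sG$ has \emph{weight} $t$
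if each scalar automorphism $\lambda$ of an object acts on the fiber as $\lambda^t$.
Assume that $\sG$ carries a nonzero vector bundle $\V$ of weight one. Scalars act
trivially on the bundle ${\mathbb P}(\V)$ of rank one quotients, so it descends to a
Severi--Brauer variety $P$ over $F$. Thus ${\mathbb P}(\V)=P\times_F\sG$, and the
tautological quotient $\cO(1)$ has weight one. For every field $K\supseteq F$,
\begin{equation}\label{e:split}
\sG(K)\ne\emptyset\quad\Longleftrightarrow\quad P(K)\ne\emptyset\, .
\end{equation}
Indeed, an object $a\in\sG(K)$ identifies $P_K$ with the projective space
${\mathbb P}(a^*\V)$. Conversely, restricting $\cO(1)$ to a $K$-point of $P$ gives a
line bundle of weight one on $\sG_K$. The complement of its zero section is locally
$[\gm/\gm]$, hence is $\spec K$, and it maps to $\sG_K$.

\begin{theorem}\label{t:gerbe}
In this setting, suppose that $p^l$ divides the weight of every line bundle on $\sG$.
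Then there is a field $K\supseteq F$ with $\sG(K)\neq\emptyset$ such that
$$
\trdeg_F K_0\,\ge\, p^l-1
$$
for every intermediate field $F\subseteq K_0\subseteq K$ with $\sG(K_0)\ne\emptyset$.
\end{theorem}

\begin{proof}
Fix an object of $\sG$ over $\overline F$. It identifies $P_{\overline F}$ with a
projective space, so $\chi(\cO_P)=1$. Let $Z\subseteq P$ be as in Lemma \ref{l:chi}
and put $K=F(Z)$. Then $\sG(K)\ne\emptyset$ by \eqref{e:split}.

Given $K_0$ as in the statement, \eqref{e:split} provides a point $\spec K_0\to P$.
The closure $Y$ of its image has $\dim Y\le\trdeg_FK_0$, and the inclusion
$K_0\subseteq K$ defines a rational map $Z\dashrightarrow Y$. Let $\Gamma$ be the
closure of the graph, with projection $\phi:\Gamma\to Y$, and set
$$
q(t)\,=\,\chi\bigl(\Gamma_{\overline F},\,\phi^*\cO(t)\bigr)\,=\,
\sum_i(-1)^i\chi\bigl(Y_{\overline F},\,(R^i\phi_*\cO_\Gamma)_{\overline F}(t)\bigr)\, .
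$$
This is an alternating sum of Hilbert polynomials on $Y_{\overline F}$, so it is a
polynomial of degree at most $\dim Y$. As $\Gamma\to Z$ is birational, $p\nmid q(0)$.

Now pull $\cO(t)$ back to $\Gamma\times_F\sG$ and take its higher direct images on
$\sG$. By base change along the faithfully flat map $\spec\overline F\to\sG$, these
are vector bundles of weight $t$ with fibers
${\rm H}^i(\Gamma_{\overline F},\phi^*\cO(t))$. The alternating tensor product of their
determinants is a line bundle of weight $t\,q(t)$. Therefore $p^l\mid t\,q(t)$, which
forces $p\mid q(t)$ for $0<t<p^l$. It follows that
$$
\sum_{t=0}^{p^l-1}(-1)^t\binom{p^l-1}{t}q(t)\,\equiv\, q(0)\,\not\equiv\,0\pmod p\, .
$$
Up to sign, the left side is the $(p^l-1)$-th finite difference of $q$ at $0$. Since
it is nonzero, $p^l-1\le\deg q\le\dim Y\le\trdeg_FK_0$.
\end{proof}

\section{Parabolic Bundles and Their Stacks}\label{s:stacks}

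A \emph{parabolic datum} $\bD$ of rank $r$ consists of a finite set
$|\bD|\subseteq X(k)$ and, for each $y\in|\bD|$, positive integers
$k^y_1,\dots,k^y_{n(y)}$ with sum $r$ and rational numbers
$0\le\alpha^y_1<\dots<\alpha^y_{n(y)}<1$. These are the \emph{multiplicities} and the
\emph{parabolic weights}. A \emph{parabolic bundle} $\E_*$ of type $\bD$ is a vector
bundle $\E$ of rank $r$ with a flag in each fiber $\E|_y$, $y\in|\bD|$, whose
successive quotients have ranks $k^y_i$. The flags on a given $\E$ form a product of
flag varieties, of dimension
$$
f(\bD)\,=\,\sum_{y\in|\bD|}\ \sum_{i<j}k^y_ik^y_j\, .
$$

The parabolic weights enter only through the function $F_{g,\bD}$. Let $N$ be their
least common denominator and put $c=(1-1/N)\cdot\#|\bD|$. Then $F_{g,\bD}(0)=0$ and
$$
F_{g,\bD}(r)\,=\,\max_{0\le s<r}\bigl(F_{g,\bD}(s)+(r-s)^2g+s(r-s)(g+c)\bigr)\, .
$$
The term $s=0$ shows that
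\begin{equation}\label{e:F}
F_{g,\bD}(r)\,\ge\, r^2g\, .
\end{equation}

For the rest of this section and in the next, $k$ is algebraically closed. We use two
classical facts, valid in any characteristic; see \cite[Appendix A]{Hof10} and
\cite[\S\S1--2]{Hof07}.
\begin{enumerate}
\item The algebraic stack $\bun^{r,d}_X$ is smooth and irreducible, of dimension
$r^2(g-1)$.
\item The stable bundles form a nonempty open substack of finite type. Scalar
automorphisms make it a $\gm$-gerbe over a quasi-projective variety.
\end{enumerate}
Write $\sB=\bun^{r,d}_{X,\bD}$. It is a fiber product of flag bundles over
$\bun^{r,d}_X$, so it is smooth and irreducible of dimension $r^2(g-1)+f(\bD)$. Let
$\sU\subseteq\sB$ be the open substack where the underlying vector bundle is stable.
Scalars act trivially on flags, so the flag bundles descend to the variety in (2).
Hence $\sU$ is a $\gm$-gerbe over a variety $M$, and
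\begin{equation}\label{e:dim}
\dim M\,=\,\dim\sB+1\,=\,(r^2-1)(g-1)+g+f(\bD)\, .
\end{equation}
Put $F=k(M)$. The \emph{generic gerbe} is $\sG=\sU\times_M\spec F$. The fiber of the
universal bundle at $x$ is a vector bundle of rank $r$ and weight one on $\sG$, so we
are in the setting of \S\ref{s:gerbes}.

\section{The Period}\label{s:period}

\begin{proposition}\label{p:period}
The weight of every line bundle on the generic gerbe $\sG$ is divisible by $l(\bD)$.
\end{proposition}

\begin{proof}
Put $h=l(\bD)$. Choose any parabolic bundle $\E_*$ on $X$ of rank $r/h$, degree $d/h$
and multiplicities $k^y_i/h$. Then $\E_*^{\oplus h}$ is a $k$-point of $\sB$. Let
$\sB_0\subseteq\sB$ be a quasi-compact open substack containing this point and $\sU$.

A line bundle of weight $w$ on $\sG$ spreads out to a nonempty open substack of
$\sU$. A coherent sheaf on an open substack of a noetherian stack extends to a
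coherent sheaf on the whole stack \cite[Corollaire 15.5]{LMB00}. Let $\cL$ be the
double dual of such an extension to $\sB_0$. It is a line bundle, because $\sB_0$ is
smooth and reflexive sheaves of rank one on regular schemes are invertible
\cite[Proposition 1.9]{Har80}. The character through which scalar automorphisms act
on $\cL$ is locally constant. Since $\sB_0$ is connected, it is
$\lambda\mapsto\lambda^w$ everywhere.

The group ${\rm GL}_h$ acts on $\E_*^{\oplus h}$, and its center acts by the scalar
automorphisms. On the fiber of $\cL$ at this point, ${\rm GL}_h$ acts through a
character, which must be $\det^m$ for some integer $m$. Restricting to the center
gives $w=mh$.
\end{proof}

\section{Upper Bounds}\label{s:upper}

The field $k$ is again arbitrary. The following theorem uses nothing from the
preceding sections.

\begin{theorem}\label{t:upper}
Let $K\supseteq k$ be a field. Every vector bundle $\E$ of rank $r$ on $X_K$ satisfies
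$$
\ed(\E)\,\le\, r^2g-\binom r2\, .
$$
\end{theorem}

\begin{proof}
We use induction on $r$, starting from the zero bundle. Let $r\ge1$. Twisting by a
power of $\cO(x)$ does not change the fields of definition, so we may assume that
$$
h^0(\E)\,>\,0\qquad\text{and}\qquad h^0(\E(-x))\,=\,0\, .
$$
Saturating a nonzero section gives an exact sequence of vector bundles
\begin{equation}\label{e:seq}
0\,\longrightarrow\,\cO(\Delta)\,\longrightarrow\,\E\,\longrightarrow\,\Q
\,\longrightarrow\,0\, ,
\end{equation}
where $\Delta$ is an effective divisor on $X_K$, say of degree $m\ge0$.

The divisor $\Delta$ is a $K$-point of the $m$-dimensional variety
${\rm Hilb}^m(X)={\rm Sym}^m(X)$. Hence $\Delta$ and $\Q$ descend to $\Delta_1$ and
$\Q_1$ over a subfield $K_1\subseteq K$ with $\trdeg_kK_1\le m+\ed(\Q)$. By flat base
change,
$$
\Ext^1(\Q,\cO(\Delta))\,=\,\Ext^1(\Q_1,\cO(\Delta_1))\otimes_{K_1}K\, .
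$$
Let $e$ be the dimension of this space. Adjoining to $K_1$ the $e$ coordinates of the
class of \eqref{e:seq}, in a basis defined over $K_1$, produces a field of definition
of $\E$. Thus
\begin{equation}\label{e:step}
\ed(\E)\,\le\,\ed(\Q)+m+e\, .
\end{equation}

It remains to bound $m+e$. Let $C$ be an effective canonical divisor on $X$. Serre
duality and the cohomology sequence of \eqref{e:seq} twisted by $\cO(C)$ give
$$
e\,=\,h^0(\Q(C-\Delta))\,\le\, h^0(\Q(C))\,\le\, h^0(\E(C))-\chi(\cO(C+\Delta))\, .
$$
By Riemann--Roch, $\chi(\cO(C+\Delta))=m+g-1$. The subsheaf $\E(-x)\subseteq\E(C)$
has no nonzero sections, so
$$
h^0(\E(C))\,\le\, h^0\bigl(\E(C)/\E(-x)\bigr)\,=\,r(2g-1)\, .
$$
Therefore
$$
m+e\,\le\, r(2g-1)-(g-1)\,=\,(2r-1)g-(r-1)\, .
$$
Now \eqref{e:step} and the induction hypothesis yield
$$
\ed(\E)\,\le\,(r-1)^2g-\binom{r-1}2+(2r-1)g-(r-1)\,=\,r^2g-\binom r2\, ,
$$
which completes the induction.
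\end{proof}

\begin{corollary}\label{c:upper}
For every parabolic datum $\bD$,
$$
\ed(\bun^{r,d}_{X,\bD})\,\le\, r^2g-\binom r2+f(\bD)\,\le\, F_{g,\bD}(r)+f(\bD)\, .
$$
\end{corollary}

\begin{proof}
Let $\E_*$ be a parabolic bundle on $X_K$. By Theorem \ref{t:upper}, its underlying
bundle descends to a bundle $\E_0$ over a subfield $K_0$ with
$\trdeg_kK_0\le r^2g-\binom r2$. The flags of $\E_*$ are then a $K$-point of a
$K_0$-variety of dimension $f(\bD)$, the product of the flag varieties of the fibers
$\E_0|_y$. The residue field of the image of this point is a field of definition of
$\E_*$. This proves the first inequality, and the second follows from \eqref{e:F}.
\end{proof}

\section{Lower Bounds}\label{s:lower}

\begin{theorem}\label{t:lower}
Let $p^l$ divide $l(\bD)$. Every nonempty open substack
$\sB'\subseteq\bun^{r,d}_{X,\bD}$ satisfies
$$
\ed(\sB')\,\ge\,(r^2-1)(g-1)+p^l-1+g+f(\bD)\, .
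$$
In particular, for $\bD=\emptyset$ the bound holds for the stable and the semistable
locus.
\end{theorem}

\begin{proof}
If an object over a field containing $\overline k$ descends to $K_0\supseteq k$, then
it descends to $\overline kK_0$, and
$\trdeg_{\overline k}\overline kK_0=\trdeg_kK_0$. So we may assume that $k$ is
algebraically closed and use the notation of \S\ref{s:stacks}.

By Proposition \ref{p:period}, Theorem \ref{t:gerbe} applies to the generic gerbe
$\sG$ over $F=k(M)$. Let $K\supseteq F$ be the field it provides, and choose
$\E_*\in\sG(K)$. This parabolic bundle lies over the generic point of $\sB$, so it
belongs to $\sB'(K)$.

Suppose that $\E_*$ descends to $\E'_*$ over a field $k\subseteq K_0\subseteq K$.
Since $\sU$ is open, $\E'_*$ belongs to $\sU(K_0)$, and the moduli point
$\spec K\to M$ of $\E_*$ factors through the moduli point $\spec K_0\to M$ of $\E'_*$.
The image is the generic point of $M$. Hence $F\subseteq K_0$ and
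$\E'_*\in\sG(K_0)$. By the choice of $K$,
$$
\trdeg_kK_0\,=\,\dim M+\trdeg_FK_0\,\ge\,\dim M+p^l-1\, .
$$
Formula \eqref{e:dim} finishes the proof.
\end{proof}

\begin{remark}\label{r:misprint}
The summand $f(\bD)$ cannot be dropped from the upper bound in Theorem \ref{t:two}.
Take $g=2$, $r=4$, $d=0$ and four parabolic points, each with multiplicities $(2,2)$
and parabolic weights $(0,\frac12)$. Then $c=g$, so $F_{g,\bD}(4)=4^2g=32$. But
$f(\bD)=16$ and $l(\bD)=2$, so the lower bound is $34$.
\end{remark}

\end{document}
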